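\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\ZZ{\mathbb Z}\def\NN{\mathbb N}\def\CC{\mathbb C}\def\FF{\mathbb F}\def\JJ{\mathbb J}
\def\co{\mathcal O}\def\cH{\mathcal H}\def\cM{\mathcal M}\def\cP{\mathcal P}\def\cL{\mathcal L}
\def\La{\Lambda}\def\la{\lambda}\def\s{\sigma}\def\D{\Delta}
\def\bmu{{\mu_\bullet}}\def\be{\mathbf e}\def\bp{\mathbf p}
\def\sN{\mathsf N}\def\sT{\mathsf T}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\CT}{CT}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\ch}{charge}
\def\st{{\rm st}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

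\begin{document}

\title[Minimal isogenies and affine Deligne-Lusztig varieties]{Minimal isogenies, charge and irreducible components of affine Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a graded form of the Chen-Zhu conjecture for general linear groups and their unramified Weil restrictions. When the irreducible components of an affine Deligne-Lusztig variety are weighted by the length of the minimal isogeny at their generic points, their orbits are counted by Lusztig's $q$-analogue of the weight multiplicity. Up to an explicit constant, the length attached to a component is the Lascoux-Sch\"utzenberger charge of its tableau. Both results come from a closed formula for the distribution of this length on the whole variety.
\end{abstract}

\maketitle

\section*{Introduction}
The conjecture of Chen and Zhu, now a theorem, says that the orbits of irreducible components of an affine Deligne-Lusztig variety are counted by a weight multiplicity of the dual group. Weight multiplicities have canonical polynomial deformations \cite{Lu}, which in type $A$ are the Kostka-Foulkes polynomials. We show that, for Weil restrictions of general linear groups, the irreducible components carry a natural degree which produces these polynomials.

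\

Let $F$ be a non-archimedean local field of any characteristic, with uniformizer $t$ and residue field $\FF_q$. Let $L$ be the completion of its maximal unramified extension, with ring of integers $\co$ and Frobenius $\s$. Put $G=\GL_n$, $K=G(\co)$ and $\rho=(\frac{n-1}2,\dots,\frac{1-n}2)$. For lattices in $L^n$ and a dominant $\mu\in\ZZ^n$, we write $\inv(\La,\La')=\mu$ if $(\La,\La')$ is a $G(L)$-translate of $(\co^n,t^\mu\co^n)$.

Fix $b\in G(L)$ and a tuple $\bmu=(\mu_1,\dots,\mu_d)$ of dominant coweights, with sum $|\bmu|$. Put $\Phi=b\s$ and
$$X_\bmu(b)=\{(\La_1,\dots,\La_d);\ \inv(\La_i,\La_{i+1})=\mu_i \text{ for } 1\le i\le d\},\qquad \La_{d+1}:=\Phi\La_1.$$
Up to universal homeomorphism, these include all affine Deligne-Lusztig varieties in the affine Grassmannians of unramified Weil restrictions of $\GL_n$; cf. \cite[\S1]{N1}. In mixed characteristic, varieties and algebraic groups are understood to be perfect. The group $\JJ$ of automorphisms of the isocrystal $(L^n,\Phi)$ acts on $X_\bmu(b)$, and commutes with the action of $\Phi$. Let $\Irr X_\bmu(b)$ be the set of top-dimensional irreducible components. There are no other components by \cite{HaV}, \cite{Ta}.

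Let $\nu=(\nu_1\ge\dots\ge\nu_n)$ be the Newton point of $b$. Define $\la\in\ZZ^n$ by
$$\la_1+\dots+\la_i=\lceil\nu_1+\dots+\nu_i\rceil\qquad(1\le i\le n),$$
and let $\bar\la$ be its dominant rearrangement. Rounding down instead of up gives the best integral approximation $\la_G(b)$ of \cite{HV}, which is a permutation of $\la$. Let $V_\bmu=V_{\mu_1}\otimes\dots\otimes V_{\mu_d}$ be the tensor product of the irreducible $\GL_n(\CC)$-modules with highest weights $\mu_i$. Following work of Xiao-Zhu \cite{XZ} and Hamacher-Viehmann \cite{HV}, Nie \cite{N1} proved
\begin{equation}\label{CZ}|\JJ\backslash\Irr X_\bmu(b)|=\dim V_\bmu(\la).\end{equation}
This count was extended to general groups by Zhou-Zhu \cite{ZZ} and Nie \cite{N2}. The latter paper also constructs a bijection with a crystal basis. Stabilizers of components were determined in \cite{HZZ} and \cite{N2}. Recently, Sadhukhan \cite{Sa} extended the count to affine flag varieties, and Shimada \cite{Sh} counted the $\JJ$-strata with parahoric stabilizers in the basic minuscule case.

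\

Our grading comes from Oort's minimal lattices \cite{Oo}, recalled in \S\ref{minimal}. They form a single $\JJ$-orbit. Each lattice $\La$ contains a largest minimal lattice $\La^-$ and lies in a smallest minimal lattice $\La^+$. For Dieudonn\'e modules these inclusions are the minimal isogenies; see \cite{Y}. Put
$$\delta^-(\La)=\ell(\La/\La^-),\qquad\delta^+(\La)=\ell(\La^+/\La),$$
where $\ell$ is the length. For a point $\La_\bullet\in X_\bmu(b)$ set $\delta^\pm(\La_\bullet)=\delta^\pm(\La_1)$. For $Z\in\Irr X_\bmu(b)$ let $\delta^\pm(Z)$ be the generic value of $\delta^\pm$ on $Z$.

We write $\CT$ for the constant term in $z=(z_1,\dots,z_n)$, expanding all fractions as power series in the $z_i/z_j$ with $i<j$. Lusztig's analogue of $\dim V_\bmu(\la)$ is
$$m_\bmu^\la(u)=\CT\Big[z^\la\prod_{k=1}^d s_{\mu_k}(z^{-1})\prod_{i<j}\frac{1-z_i/z_j}{1-uz_i/z_j}\Big],$$
where $s_\mu$ is the character of $V_\mu$. For $d=1$, $m_\mu^{\bar\la}$ is the Kostka-Foulkes polynomial $K_{\mu\bar\la}$.

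\begin{thm}\label{graded}
For all $b$ and $\bmu$, and for either sign,
$$\sum_{Z\in\JJ\backslash\Irr X_\bmu(b)}u^{\delta^\pm(Z)}=m_\bmu^\la(u)=u^{\<\rho,\bar\la-\la\>}\,m_\bmu^{\bar\la}(u).$$
\end{thm}

Setting $u=1$ gives \eqref{CZ}, which is not used in the proof. We also determine the degree of each individual component. Multiplying $b$ by a power of $t$, one can arrange that the $\mu_i$ are partitions. The bijection of \cite{N2} then labels $\JJ\backslash\Irr X_\bmu(b)$ by tuples $(\sT_1,\dots,\sT_d)$ of semistandard tableaux of shapes $\mu_1,\dots,\mu_d$ and total weight $\la_G(b)$.

\begin{thm}\label{charge}
If $Z$ has label $(\sT_1,\dots,\sT_d)$, then
$$\delta^-(Z)=\ch(\sT_d\cdots\sT_1)+\<\rho,\bar\la-\la\>,$$
where the product is taken in the plactic monoid (see \S\ref{words}).
\end{thm}

Theorem \ref{graded} is the leading term of an exact formula, which takes all points into account and not only the generic ones. Let $P_\mu(z;v)$ be the Hall-Littlewood polynomial, and put
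$$\omega(y)=\frac{(1-y)(1-uvy)}{(1-uy)(1-vy)}.$$

\begin{thm}\label{count}
Let $s\ge1$, $Q=q^s$ and $v=Q^{-1}$. For all $b$ and $\bmu$, and for either sign,
$$\sum_{\La_\bullet\in(\JJ\backslash X_\bmu(b))^{\Phi^s}}u^{\delta^\pm(\La_\bullet)}
=Q^{\<\rho,|\bmu|-\la\>}\CT\Bigg[\frac{z^\la\prod_{k}P_{\mu_k}(z^{-1};v)\prod_{i<j}\omega(z_i/z_j)}{\prod_{i:\,\nu_i=\nu_{i+1}}(1-uvz_i/z_{i+1})}\Bigg].$$
\end{thm}

\begin{cor}\label{bound}
If $X_\bmu(b)\ne\emptyset$, the maximum of $\delta^\pm$ on $X_\bmu(b)$ equals $\dim X_\bmu(b)$. It is the generic value on exactly one $\JJ$-orbit of irreducible components.
\end{cor}

For example, take $n=3$, $b=t$ and $\mu=(2,1,0)$. Then $K_{\mu\bar\la}=u+u^2$, so the two orbits of components have $\delta^-=1$ and $\delta^-=2$. For $n=4$, $\mu=(1,1,0,0)$ and $b$ basic, Theorem \ref{count} gives $1+Qu$.

\begin{rmk}
For $d=1$ and $\mu$ minuscule there is a single orbit of components. In this case the generic length was computed by de Jong-Oort \cite{dJO} and Viehmann \cite{V}. For $d=1$ and $b$ central, Theorem \ref{charge} can also be seen by combining the construction of components in \cite{XZ} with the crystal formula for the charge in \cite{LLT1}. A different geometric approach to the charge is due to Patimo \cite{Pa}. The rational function in Theorem \ref{count} is of the kind introduced by Negu\c t \cite{Ne} for the elliptic Hall algebra, which also underlies the rational shuffle theorem; see \cite{BHMPS}. We do not use those theories.
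\end{rmk}

\begin{rmk}
Our results concern type $A$, and the obvious extension to all groups fails. Let the group be of type $G_2$ and let $b=1$. By \cite[\S4.4]{XZ}, a crystal element $\beta$ of weight zero gives a component whose generic point is in position $\sum_i\varepsilon_i(\beta)\varpi_i$ relative to the vertex fixed by its stabilizer. Here the $\varpi_i$ are the fundamental coweights. The position occurring for the $7$-dimensional module also occurs for the adjoint module. Lusztig's polynomials for these modules are $u^3$ and $u+u^5$, so no function of the position yields both.
\end{rmk}

The proof of Theorem \ref{count} has three steps. In \S\ref{reduce} we pass by inclusion-exclusion to sublattices of a fixed minimal lattice, and express the number of their orbits as an integral. In \S\ref{traces} we split this integral according to semi-modules, that is, Iwahori orbits. This turns it into a truncated trace on the polynomial representation of the affine Hecke algebra. The trace is evaluated in \S\ref{evaluate}. In \S\ref{irr} we deduce Theorem \ref{graded} from the Lang-Weil estimates, whose use for counting components goes back to \cite{ZZ}. Finally, rotating chains of lattices gives one inequality in Theorem \ref{charge}, and Theorem \ref{graded} forces equality.

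\section{Reduction to sublattices of a minimal lattice}\label{reduce}

\subsection{}
Extend the standard basis of $L^n$ to vectors $e_i$, $i\in\ZZ$, by $e_{i+n}=te_i$. Let $\tilde W$ be the group of bijections $w$ of $\ZZ$ with $w(i+n)=w(i)+n$. It embeds in $G(F)$ by $we_i=e_{w(i)}$. It contains $S_n$ and the elements $t^\chi$, $\chi\in\ZZ^n$. It is generated by the shift $\tau:i\mapsto i+1$ and the simple reflections $s_i$, $i\in\ZZ/n$. Put $\D_i=\sum_{j>i}\co e_j$. Let $I\subseteq K$ be the stabilizer of all the $\D_i$, and let $K_l\subseteq K$ be the congruence subgroup of level $l$.

\subsection{}\label{minimal}
Let $\eta_1>\dots>\eta_r$ be the distinct slopes of $b$. Write $\eta_a=m_a/n_a$ in lowest terms, and let $h_an_a$ be the multiplicity of $\eta_a$ in $\nu$. Choose real numbers
$$0<\epsilon_{1,1}<\dots<\epsilon_{1,h_1}<\epsilon_{2,1}<\dots<\epsilon_{r,h_r}<n^{-2}.$$
The numbers $\epsilon_{a,j}+k/n_a$, $k\in\ZZ$, are distinct. List them increasingly as $(p_i)_{i\in\ZZ}$, with $p_1=\epsilon_{1,1}$. Then $p_{i+n}=p_i+1$, and each index $i$ corresponds to a triple $(a,j,k)$. We call $\eta_a$ the slope of $i$. The indices with given $(a,k)$ form an interval of length $h_a$, called a \emph{cluster}. Since $i>0$ if and only if $k\ge0$, each cluster lies in a translate of $[1,n]$ by a multiple of $n$. Define $x\in\tilde W$ by
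$$p_{x(i)}=p_i+(\text{slope of } i).$$

For fixed $(a,j)$, rename the corresponding basis vectors $f_k$, $k\in\ZZ$. Then $x\s(f_k)=f_{k+m_a}$ and $tf_k=f_{k+n_a}$, so they span a simple isocrystal of slope $\eta_a$. Thus $x$ is $\s$-conjugate to $b$. Until \S\ref{words} we take $b=x$ and write $X=X_\bmu(x)$. Now $\s$ acts on $X$ and normalizes $\JJ$. As $x\in\JJ$, the maps $\s$ and $\Phi$ agree on $\JJ\backslash X$.

The endomorphisms of this simple isocrystal form a division algebra $D_a$. Its maximal order $O_a$ preserves $H_a=\sum_{k\ge0}\co f_k$ and has the uniformizer $\Pi_a:f_k\mapsto f_{k+1}$. We have $\JJ=\prod_a\GL_{h_a}(D_a)$ and $\D_0=\bigoplus_aH_a^{h_a}$. The \emph{minimal lattices} are the $\JJ$-translates of $\D_0$. Equivalently, they are the lattices
$$\bigoplus_a\cL^a\otimes_{O_a}H_a,$$
where $\cL^a\subseteq D_a^{h_a}$ is a right $O_a$-lattice. Any two $O_a$-lattices admit a common adapted basis, and $\ell(H_a/\Pi_aH_a)=1$. So this parametrization respects sums, intersections and lengths. In particular $\La^+$ and $\La^-$ exist.

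\begin{lem}\label{dual}
It suffices to prove Theorems \ref{graded} and \ref{count} for $\delta^+$.
\end{lem}
\begin{proof}
Put $\chi^*=(-\chi_n,\dots,-\chi_1)$. The dual of a minimal lattice is minimal in the dual isocrystal. Hence duality exchanges $\delta^+$ and $\delta^-$. It replaces $\mu_i,\nu,\la$ by $\mu_i^*,\nu^*,\la^*$. The substitution $z_i\mapsto z_{n+1-i}^{-1}$ shows that the right hand sides are unchanged.
\end{proof}

\subsection{}\label{types}
Fix $s\ge1$, and let $\sN$ be the left hand side of Theorem \ref{count} for $\delta^+$.

A \emph{type} $\alpha$ consists of a sequence $(\alpha^a_0,\dots,\alpha^a_{k_a})$ of integers with sum $h_a$ for each $a$, such that $\alpha_0^a\ge0$ and the other terms are positive. Put $k(\alpha)=\sum_ak_a$ and $|\alpha|=\sum_a(h_a-\alpha^a_0)$. Cut each cluster of slope $\eta_a$ into consecutive intervals of lengths $\alpha^a_0,\dots,\alpha^a_{k_a}$, called \emph{pieces}. Note that $x$ maps each piece increasingly onto a piece. Let $W_\alpha\subseteq S_n$ be the subgroup preserving every piece, and put $\cP_\alpha=IW_\alpha I$. Define
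$$\sN_\alpha=\sum u^{\ell(\D_0/\La_1)},$$
where the sum runs over the $\s^s$-stable orbits of $\JJ\cap\cP_\alpha$ on $\{\La_\bullet\in X;\ \La_1\subseteq\D_0\}$. Each coefficient is finite, since it counts the $\FF_Q$-points of the quotient of a quasi-projective variety by a finite group.

\begin{lem}\label{mobius}
We have $\sN=\sum_\alpha(-1)^{k(\alpha)}u^{|\alpha|}\,\sN_\alpha$.
\end{lem}
\begin{proof}
Consider systems of chains of $O_a$-lattices in $D_a^{h_a}$,
$$\cL^a_0\supsetneq\cL^a_1\supsetneq\dots\supsetneq\cL^a_{k_a}\supseteq\cL^a_0\Pi_a\qquad(1\le a\le r).$$
Let $\La_\bullet\in X$, and let $(\cL^a)_a$ correspond to $\La_1^+$. Call such a system a marking of $\La_\bullet$ if $\cL^a_{k_a}\supseteq\cL^a$ for all $a$. Give the marked point the weight $(-1)^{\sum k_a}u^{\ell(\D/\La_1)}$, where $\D$ corresponds to $(\cL_0^a)_a$. We sum the weights over the $\s^s$-stable $\JJ$-orbits of marked points in two ways.

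Suppose $\cL_0^a\ne\cL^a$ for some $a$, and take the least such $a$. By Nakayama's lemma, $\cL'=\cL^a+\cL_0^a\Pi_a$ is strictly contained in $\cL_0^a$. Delete $\cL'$ from the $a$-th chain if it is the last term, and append it otherwise. This involution changes the sign of the weight and commutes with $\JJ$ and $\s$. Each point has exactly one remaining marking, of weight $u^{\delta^+(\La_1)}$. So the sum is $\sN$.

On the other hand, the $\JJ$-orbits of systems of chains are indexed by types, with $\alpha^a_i=\ell(\cL^a_{i-1}/\cL^a_i)$ for $i\ge1$. Choose the representative whose last terms correspond to $\D_0$ and for which
$$\cL^a_{k_a}\supseteq\cL^a_0\Pi_a\supseteq\dots\supseteq\cL^a_{k_a}\Pi_a$$
is the coordinate flag given by the pieces of the cluster $(a,0)$. It is fixed by $\s$, and its stabilizer is $\JJ\cap\cP_\alpha$. It marks $\La_\bullet$ if and only if $\La_1\subseteq\D_0$, and $\ell(\D/\D_0)=|\alpha|$. This gives the right hand side.
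\end{proof}

\subsection{}
The next lemma is a form of the rigidity of minimal lattices; cf. \cite{Oo} and \cite{GHKR}. We give a proof valid for every $F$.

\begin{lem}\label{rigid}
(1) The group $\cP_\alpha$ acts transitively on $\cP_\alpha x\cP_\alpha$ by $\s$-conjugation.

(2) For $l\ge1$, each element of $K_{l+2}x$ has the form $g^{-1}x\s(g)$ with $g\in K_l$.
\end{lem}
\begin{proof}
Put $\phi(y)=x\s(y)x^{-1}$ for $y\in{\rm End}(L^n)$. For $c>0$, let $\mathfrak a_c$ be the $\co$-span of the matrix units $e_j\mapsto e_i$ with $p_i-p_j\ge c$. Then $\mathfrak a_c\mathfrak a_{c'}\subseteq\mathfrak a_{c+c'}$. On the summand where $i$ and $j$ have slopes $\eta$ and $\eta'$, the map $\phi$ shifts this filtration by $\eta-\eta'$. Hence $\mathfrak a_c\subseteq(\phi-1)\mathfrak a_c$. Indeed, one uses the series $-\sum_{k\ge0}\phi^k$ if $\eta>\eta'$, the series $\sum_{k\ge1}\phi^{-k}$ if $\eta<\eta'$, and Lang's theorem if $\eta=\eta'$.

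Given $y\in\mathfrak a_c$, put $y_0=1$ and choose $y_k\in\mathfrak a_{kc}$ with $(\phi-1)y_k=y_{k-1}y$ for $k\ge1$. Then $g=\sum_ky_k\in1+\mathfrak a_c$ satisfies $\phi(g)=g(1+y)$, that is,
$$(1+y)x=g^{-1}x\s(g).$$
Since $K_{l+2}\subseteq1+\mathfrak a_{l+1}\subseteq K_l$, this proves (2).

Write $\cP_\alpha=\cP^+M_\alpha$. Here $M_\alpha$ consists of the block diagonal elements of $K$ whose blocks are the pieces, and $\cP^+$ is the pro-unipotent radical, which lies in $1+\mathfrak a_c$ for small $c$. Each element of $\cP_\alpha x\cP_\alpha$ can be $\s$-conjugated into $\cP_\alpha x$. As $\phi(M_\alpha)=M_\alpha$, Lang's theorem moves it into $\cP^+x$. The previous paragraph now gives (1).
\end{proof}

Let $F_s=L^{\s^s}$, and call a lattice \emph{rational} if $\s^s$ fixes it. For rational $\La,\La'$, let $c(\La,\La')$ be the number of sequences of rational lattices $\La=\La_1,\dots,\La_{d+1}=\La'$ with $\inv(\La_i,\La_{i+1})=\mu_i$.

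\begin{prop}\label{integral}
Let $dg$ be the Haar measure of $G(F_s)$ giving volume one to $G(F_s)\cap\cP_\alpha x\cP_\alpha$. Then
$$\sN_\alpha=\int_{G(F_s)\cap\cP_\alpha x\cP_\alpha}\ \sum_{\La\subseteq\D_0\ {\rm rational}}u^{\ell(\D_0/\La)}\,c(\La,g\s\La)\,dg.$$
\end{prop}
\begin{proof}
Fix $k\ge0$ and write $\cP=\cP_\alpha$. Let $Y$ be the variety of tuples $\La_\bullet$ such that $\La_1\subseteq\D_0$ has colength $k$ and $\inv(\La_i,\La_{i+1})=\mu_i$ for $i<d$. Choose $l\ge1$ such that $K_l$ acts trivially on $Y$. Put
$$\mathcal C=K_{l+2}\backslash\cP x\cP,\qquad
\mathcal D=\{(K_{l+2}g,\La_\bullet)\in\mathcal C\times Y;\ \inv(\La_d,g\s\La_1)=\mu_d\}.$$
The coefficient of $u^k$ in the integral is $|\mathcal D(\FF_Q)|/|\mathcal C(\FF_Q)|$.

The group $\cP$ acts on $\mathcal C$ by $\s$-conjugation and on $Y$ by translation. It preserves $\mathcal D$, and acts through a connected algebraic group $\mathcal G=\cP/K_{l'}$ for some large $l'$. By Lemma \ref{rigid}, it is transitive on $\mathcal C$, and the stabilizer $S$ of $K_{l+2}x$ satisfies
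$$\JJ\cap\cP\subseteq S\subseteq(\JJ\cap\cP)K_l.$$
So the $\mathcal G$-orbits on $\mathcal D$ correspond to the $(\JJ\cap\cP)$-orbits on $X\cap Y$, compatibly with $\s$.

The compact group $\JJ\cap\cP$ has finite image in $K/K_l$. Therefore the identity component of $S/K_{l'}$ lies in $K_l/K_{l'}$. It is unipotent and acts trivially on $Y$. Thus the stabilizers in $\mathcal G$ of all points of $\mathcal C$ and $\mathcal D$ have unipotent identity components, all of the same dimension $e$.

Any $\s^s$-stable orbit with such stabilizers has exactly $|\mathcal G(\FF_Q)|Q^{-e}$ rational points. Indeed, by Lang's theorem it has a rational point; let $A$ be the component group of its stabilizer. The $\mathcal G(\FF_Q)$-orbits of rational points correspond to the $\s^s$-conjugacy classes of $A$. The orbit attached to $a\in A$ has $|\mathcal G(\FF_Q)|Q^{-e}|A_a|^{-1}$ elements, where $A_a$ is the twisted centralizer, and the numbers $|A_a|^{-1}$ add up to $1$.

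It follows that $|\mathcal D(\FF_Q)|/|\mathcal C(\FF_Q)|$ is the number of $\s^s$-stable orbits on $\mathcal D$.
\end{proof}

\section{Traces on the affine Hecke algebra}\label{traces}

\subsection{}
Put $I_s=I\cap G(F_s)$. Let $\cH_n$ be the convolution algebra of compactly supported $I_s$-bi-invariant complex measures on $G(F_s)$. Let $T_w$ be the uniform \emph{probability} measure on $I_swI_s$, and put $T_i=T_{s_i}$ and $\pi=T_\tau$. Then
$$(T_i-1)(T_i+v)=0,\qquad\pi T_i\pi^{-1}=T_{i+1}.$$
Let $\cH_n^0$ be the subalgebra generated by $T_1,\dots,T_{n-1}$, and $\cH_n^1$ the one generated by $T_2,\dots,T_{n-1}$.

Let $\cM$ be the $\cH_n$-module of finitely supported $I_s$-invariant measures on the set of rational lattices. The uniform probability measures $E_\chi$ on the orbits $I_st^\chi\D_0$, $\chi\in\ZZ^n$, form a basis. For $1\le i<n$ we have
\begin{equation}\label{action}
T_iE_\chi=E_{s_i\chi}\ \text{ if }\chi_i\ge\chi_{i+1},\qquad\pi E_\chi=E_{(\chi_n+1,\chi_1,\dots,\chi_{n-1})}.
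\end{equation}
Put
$$z_i=v^{i-(n+1)/2}\,T_{i-1}^{-1}\cdots T_1^{-1}\pi T_{n-1}\cdots T_i.$$
We recall Bernstein's presentation, its compatibility with the Satake isomorphism, and Macdonald's formula; see \cite{HKP} and \cite[Chapter V]{Ma}. The $z_i$ commute, $\cH_n=\CC[z^{\pm1}]\otimes\cH_n^0$, and symmetric Laurent polynomials are central. The map $g\mapsto gE_0$ identifies $\CC[z^{\pm1}]$ with $\cM$. Under this identification, $E_\chi=v^{\<\rho,\chi\>}z^\chi$ for dominant $\chi$, and
\begin{equation}\label{DL}
T_ig=g+(z_{i+1}-vz_i)\frac{g-s_ig}{z_i-z_{i+1}}.
\end{equation}
The operator sending a lattice $\La'$ to the sum of the lattices $\La$ with $\inv(\La,\La')=\mu$ is multiplication by $Q^{\<\rho,\mu\>}P_\mu(z^{-1};v)$. So the kernel $c(\La,\La')$ acts as multiplication by
$$f_\bmu=Q^{\<\rho,|\bmu|\>}\prod_kP_{\mu_k}(z^{-1};v).$$
For $n=n'+n''$, there is an embedding $\iota:\cH_{n'}\otimes\cH_{n''}\to\cH_n$. It keeps the $z_i$ and the finite generators $T_i$ of the first factor, and shifts the indices in the second factor by $n'$.

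\subsection{}
Let $\bp$ be the projection of $\cM$ onto the span of the $E_\chi$ with $\chi\in\NN^n$, along the other $E_\chi$. For $1\le h\le n$ put $\bp_h=\bp-\pi^h\bp\pi^{-h}$. By \eqref{action}, this is the projection onto the $E_\chi$ with $\chi\in\NN^n$ and $\min(\chi_1,\dots,\chi_h)=0$. For $A\in\cH_n$ and a symmetric Laurent polynomial $f$, define
$$\Theta(A)(f)=\Tr(u^{\deg}\,\bp fA),\qquad\Theta'(A)(f)=\Tr(u^{\deg}\,\bp_1fA).$$
These lie in $\CC[[u]]$, since $\bp$ has finite rank in each degree.

The projection $\bp$ commutes with $\cH^0_n$, and $\bp_1$ commutes with $\cH_n^1$. Therefore
\begin{equation}\label{cyclic}
\Theta(Aa)=\Theta(aA)\ \ (a\in\cH_n^0),\qquad\Theta'(Aa)=\Theta'(aA)\ \ (a\in\cH_n^1).
\end{equation}
Moreover $\pi\bp\pi^{-1}=z_1\bp z_1^{-1}$, so that
\begin{equation}\label{prime}
\Theta'(A)=\Theta(A)-u\,\Theta(z_1^{-1}Az_1).
\end{equation}
The same kind of difference is used by Galashin and Lam \cite{GL} in the skein algebra of a punctured torus.

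\begin{lem}\label{totrace}
Let $\be_\alpha$ be the uniform probability measure on $\cP_\alpha\cap G(F_s)$. Then $\sN_\alpha=\Theta(T_x\be_\alpha)(f_\bmu)$.
\end{lem}
\begin{proof}
Since $x$ normalizes $M_\alpha$, we have $\cP_\alpha x\cP_\alpha=Ix\cP_\alpha$. So the measure in Proposition \ref{integral} is $A=T_x\be_\alpha$. If $\La$ lies in $I_st^\chi\D_0$, so does $\s\La$. Hence $g\s\La$ is distributed according to $AE_\chi$. The contribution of this orbit to the integral is therefore $u^{\chi_1+\dots+\chi_n}$ times the coefficient of $E_\chi$ in $f_\bmu AE_\chi$. The orbits of sublattices of $\D_0$ are those with $\chi\in\NN^n$.
\end{proof}

\subsection{}
We now write $\bp$ as an integral operator. Its kernel comes from the nonsymmetric Cauchy identity (cf. \cite{MN}, \cite{BHMPS}), but a direct proof is short. Put
$$\kappa(\zeta,z)=\prod_{i<j}\frac{(1-z_i/z_j)(1-v\zeta_i/z_j)}{1-vz_i/z_j}\ \prod_{i\le j}\frac1{1-\zeta_i/z_j}.$$
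As $0<v<1$, we may take $|\zeta_i|<1$ and view $\CT$ as integration over $|z_1|=\dots=|z_n|=1$.

\begin{lem}\label{kernel}
For $g\in\CC[z^{\pm1}]$ we have $(\bp g)(\zeta)=\CT[g(z)\kappa(\zeta,z)]$.
\end{lem}
\begin{proof}
Denote the right hand side by $\tilde\bp g$. It is a polynomial by homogeneity. Suppose $g$ is a polynomial. Integration in $z_1$ amounts to setting $z_1=\zeta_1$, after which all factors with $i=1$ cancel. Continuing in this way gives $\tilde\bp g=g$. If $\chi_n<0$, then $\tilde\bp z^\chi=0$, because $\kappa$ involves no positive power of $z_n$. So $\tilde\bp E_\chi=\bp E_\chi$ for dominant $\chi$. By \eqref{action}, it remains to show that $\tilde\bp$ commutes with $T_i$ for $1\le i<n$.

By \eqref{DL}, $\cM$ is the direct sum of the two eigenspaces $\cM^{s_i}$ and $(z_{i+1}-vz_i)\cM^{s_i}$ of $T_i$. Up to a factor symmetric both in $z_i,z_{i+1}$ and in $\zeta_i,\zeta_{i+1}$, the kernel equals
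$$\frac{z_{i+1}-z_i}{z_{i+1}-vz_i}\,B,\qquad B=(z_{i+1}-v\zeta_i)(z_i-\zeta_{i+1}).$$
With superscripts indicating the variables that are exchanged, one has
$$B-s_i^\zeta B=(\zeta_i-\zeta_{i+1})(z_{i+1}-vz_i),\qquad B-s_i^zB=(z_i-z_{i+1})(\zeta_{i+1}-v\zeta_i).$$
Functions antisymmetric in $z_i,z_{i+1}$ have integral zero. So the first identity shows that $\tilde\bp$ preserves the first eigenspace, and the second identity shows that it preserves the second.
\end{proof}

An operator $g\mapsto\CT[g(z)k(\zeta,z)]$, with $k$ a power series in $\zeta$, has graded trace $\CT[k(uz,z)]$. This is seen in the basis of monomials. Hence, for $g\in\CC[z^{\pm1}]$ and $a\in\cH_n^0$,
\begin{equation}\label{CT}
\Theta(ga)(f)=\Tr(u^{\deg}a\,\bp fg)=\CT\big[f(z)g(z)\,(a\kappa)|_{\zeta=uz}\big],
\end{equation}
where $a$ acts on the variables $\zeta$ by \eqref{DL}. The same formula holds for $\Theta'$, with $(1-\zeta_1/z_1)\kappa$ in place of $\kappa$.

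Let $\varphi,\psi$ be $\CC[[u]]$-valued linear forms on symmetric Laurent polynomials in $n'$ and $n''$ variables, each vanishing outside finitely many degrees. Define a form in $n'+n''$ variables by
$$(\varphi*\psi)(f)=(\varphi\otimes\psi)\Big(f\prod_{i\le n'<j}\omega(z_i/z_j)\Big).$$
Only finitely many terms of the expansion contribute, and the product $*$ is associative.

\begin{lem}\label{product}
For $A\in\cH_{n'}$ and $B\in\cH_{n''}$ we have
$$\Theta(\iota(A\otimes B))=\Theta(A)*\Theta(B),\qquad\Theta'(\iota(A\otimes B))=\Theta'(A)*\Theta(B).$$
\end{lem}
\begin{proof}
The kernel $\kappa$ is the product of the kernels for the two groups of variables and of the factors with $i\le n'<j$. The product of the latter factors is symmetric in each group of the $\zeta_i$, so it commutes with $\cH^0_{n'}\otimes\cH^0_{n''}$. At $\zeta=uz$ it becomes $\prod_{i\le n'<j}\omega(z_i/z_j)$. Now \eqref{CT} gives the first formula, and \eqref{prime} gives the second.
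\end{proof}

Put $C_j=T_{j-1}^{-1}\cdots T_1^{-1}$, with $C_1=1$.

\begin{lem}\label{coxeter}
For $\chi\in\ZZ^n$ we have
$$\Theta'(z^\chi C_n)(f)=\CT\Bigg[\frac{z^\chi f\prod_{i<j}\omega(z_i/z_j)}{\prod_{i<n}(1-uvz_i/z_{i+1})}\Bigg].$$
\end{lem}
\begin{proof}
The part of $(1-\zeta_1/z_1)\kappa$ which involves $\zeta$ is $\psi_2\cdots\psi_n$, where we put
$$\psi_j=\frac{\prod_{i<j}(1-v\zeta_i/z_j)}{\prod_{i\le j}(1-\zeta_i/z_j)},\qquad
\psi'_j=\frac{\prod_{i<j-1}(1-v\zeta_i/z_j)}{\prod_{i<j}(1-\zeta_i/z_j)}.$$
By \eqref{DL}, $T_{j-1}^{-1}(1-v\zeta_{j-1}/z_j)=1-\zeta_j/z_j$. Thus $T_{j-1}^{-1}\psi_j=\psi_j'$. The functions $\psi'_k$ for $k<j$ and $\psi_k$ for $k>j$ are symmetric in $\zeta_{j-1},\zeta_j$. Applying $T_1^{-1},\dots,T_{n-1}^{-1}$ in turn, we get $C_n(\psi_2\cdots\psi_n)=\psi_2'\cdots\psi'_n$. Now set $\zeta=uz$ and use \eqref{CT} for $\Theta'$.
\end{proof}

\section{Evaluation of the traces}\label{evaluate}

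\subsection{}
We use alcove walks; cf. \cite{Ra}, \cite{Go}. Let $o$ be a total order $\prec$ on $\ZZ/n$. Write $y\in\tilde W$ as a word in the $s_i$ and $\tau^{\pm1}$. Replace $\tau^{\pm1}$ by $\pi^{\pm1}$. If $y'$ is the product of the letters preceding a letter $s_i$, replace that letter by $T_i$ if $y'(i)\succ y'(i+1)$, and by $T_i^{-1}$ otherwise. We say that the letter \emph{compares} $y'(i)$ and $y'(i+1)$.

The resulting element $T_y^o\in\cH_n$ does not depend on the word. The only relation needing comment is the braid relation. For it, one uses that
$$T_i^{a}T_{i+1}^{b}T_i^{c}=T_{i+1}^{c}T_i^{b}T_{i+1}^{a}\qquad(a,b,c=\pm1)$$
holds unless $a=c\ne b$, a case excluded by the transitivity of $o$.

Let $\tilde W$ act on orders by transport of structure, and let $\st$ be the order $1\prec\dots\prec n$. The definition gives $T^o_{yy'}=T_y^oT_{y'}^{y^{-1}o}$. Together with the definition of the $z_i$, this yields
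\begin{equation}\label{standard}
T^\st_{t^\chi w}=v^{\<\rho,\chi\>}z^\chi\,T_{w^{-1}}^{-1}\qquad(\chi\in\ZZ^n,\ w\in S_n).
\end{equation}

\begin{lem}\label{conj}
Let $y\in\tilde W$, let $\gamma\in S_n$ fix $1$, and put $o=\gamma\cdot\st$. Suppose that $o$ and $y^{-1}o$ agree on all pairs $1\le i<j\le n$ with $\gamma^{-1}(i)>\gamma^{-1}(j)$. Then $U=T^o_\gamma$ is a unit of $\cH^1_n$, and $U^{-1}T_y^oU=T^\st_{\gamma^{-1}y\gamma}$.
\end{lem}
\begin{proof}
A reduced word for $\gamma$ does not contain $s_1$, and it compares exactly the pairs in the statement. So $U\in\cH_n^1$ and $T_\gamma^{y^{-1}o}=U$. Also $T^\st_{\gamma^{-1}}U=1$. Now use $T^\st_{\gamma^{-1}y\gamma}=T^\st_{\gamma^{-1}}T^o_yT_\gamma^{y^{-1}o}$.
\end{proof}

Let $\alpha$ be a type. For $\alpha^a_j>0$, the union of the $j$-th pieces of all clusters of slope $\eta_a$ is called a \emph{block}. We order the blocks lexicographically by $(a,j)$. Such a block $B$ has $n_B=\alpha^a_jn_a$ elements in $[1,n]$. Identify $B$ increasingly with $\ZZ$, so that these elements become $1,\dots,n_B$. Then $x$ acts on $B$ as the shift by $m_B=\alpha_j^am_a$. We have $W_\alpha=\prod_BW_B$ with $W_B\subseteq S_{n_B}$. The span of the $T_w$, $w\in W_\alpha$, is accordingly a tensor product of subalgebras $\cH_B\subseteq\cH^0_{n_B}$.

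\begin{lem}\label{split}
There is a unit $U\in\cH_n^1$ such that, for all $a_B\in\cH_B$,
$$U^{-1}\,T_x\Big(\bigotimes_Ba_B\Big)\,U=v^{\<\rho,\nu\>}\,\iota\Big(\bigotimes_B\pi^{m_B}a_B\Big).$$
\end{lem}
\begin{proof}
Cut $[1,n]$ into consecutive intervals of lengths $n_B$. Let $\gamma\in S_n$ map these increasingly onto the sets $B\cap[1,n]$. Then $\gamma(1)=1$. Put $o=\gamma\cdot\st$, and let $y=xw$ with $w=(w_B)\in W_\alpha$.

A reduced word for $x$ compares pairs $i<j$ with $x^{-1}(i)>x^{-1}(j)$. For such a pair, the slope of $i$ is smaller than that of $j$, so $i\succ j$. Thus $T_x^o=T_x$. On each piece, $x^{-1}o$ is the natural order. Hence $T_y^o=T_xT_{w^{-1}}^{-1}$. For the same reason, $T^\st_{\tau^{m_B}w_B}=\pi^{m_B}T_{w_B^{-1}}^{-1}$ in $\cH_{n_B}$.

The pairs inverted by $\gamma^{-1}$ lie in different blocks, and $y$ preserves each block. So Lemma \ref{conj} applies, with $U$ independent of $w$. Write $\gamma^{-1}y\gamma=t^\chi w'$. This is the block diagonal matrix with blocks $\tau^{m_B}w_B$. We compare \eqref{standard} for $\GL_n$ and for $\prod_B\GL_{n_B}$. Let $\rho'$ be the half-sum of positive roots of the latter group. The two sides differ by the factor $v^{\<\rho-\rho',\chi\>}$. Averaging $\chi$ over each interval gives $\nu$, so this factor is $v^{\<\rho,\nu\>}$. This proves the formula for $a_B=T_{w_B^{-1}}^{-1}$, and these elements span $\cH_B$.
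\end{proof}

\subsection{}\label{isoclinic}
In this subsection we fix one slope $m'/n'$ in lowest terms and let its multiplicity vary. So $n=hn'$, $m=hm'$ and $x=\tau^m$. The clusters are the intervals $[kh+1,kh+h]$. For $a\in\cH^0_h\subseteq\cH_n^0$ put
$$\theta(a)=\Theta(\pi^ma),\qquad\theta'(a)=\Theta'(\pi^ma),\qquad a^{(k)}=\pi^{km}a\pi^{-km}.$$
The element $a^{(k)}\in\cH_n^0$ depends only on $k$ modulo $n'$. Copies with different residues $k$ belong to different clusters, so they commute. They lie in $\cH_n^1$ for $k\not\equiv0$. Note that $a^{(k)}\pi^m=\pi^ma^{(k-1)}$. Let $R_h$ be the linear form
$$R_h(f)=v^{\<\rho,\la\>}\CT\Bigg[\frac{z^\la f\prod_{i<j}\omega(z_i/z_j)}{\prod_{i<n}(1-uvz_i/z_{i+1})}\Bigg],\qquad\la_1+\dots+\la_i=\lceil im/n\rceil.$$

\begin{lem}\label{theta}
(1) For $a,a'\in\cH_h^0$ we have $\theta(aa')=\theta(a'a)$. If $a'\in\cH_h^1$, then also $\theta'(aa')=\theta'(a'a)$.

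(2) Let $\be\in\cH_h^0$ be an idempotent and $\tilde\be=\prod_{k=0}^{n'-1}\be^{(k)}$. Then $\Theta(\pi^m\tilde\be)=\theta(\be)$ and $\Theta'(\pi^m\tilde\be)=\theta'(\be)$.

(3) For $a\in\cH^0_j$ and $a'\in\cH^0_{h-j}$, we have $\theta(a\otimes a')=\theta(a)*\theta(a')$ and $\theta'(a\otimes a')=\theta'(a)*\theta(a')$.

(4) $\theta'(C_h)=R_h$.
\end{lem}
\begin{proof}
(1) By \eqref{cyclic} we may move $a'$ from the right end of $\pi^maa'$ to the left end. Moving it past $\pi^m$ lowers its superscript by one, and it commutes with $a$ as long as the superscript is nonzero. After $n'$ rounds we reach $\pi^ma'a$.

(2) In the same way, for $k=n'-1,\dots,1$, move $\be^{(k)}$ around and absorb it into $\be^{(k-1)}$.

(3) This follows from Lemma \ref{split}, \eqref{cyclic} and Lemma \ref{product}, since $\<\rho,\nu\>=0$ here.

(4) Put $c_h=s_{h-1}\cdots s_1$ and $y=\tau^mc_h$. Modulo $n$, $y$ permutes the $n'$ clusters cyclically and $y^{n'}$ acts on the first one as an $h$-cycle. So $y$ induces an $n$-cycle on $\ZZ/n$. Define $\gamma\in S_n$ by $\gamma(i)\equiv y^{1-i}(1)$, and put $o=\gamma\cdot\st$.

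The largest residue for $o$ is $y(1)=h+m$. The letter $s_i$ of $\tau^mc_h$ compares $i+m$ and $h+m$. Hence $T^o_y=\pi^mC_h$. The order $y^{-1}o$ is obtained from $o$ by moving the residue $1$ from the bottom to the top. As $\gamma(1)=1$, Lemma \ref{conj} applies.

We have $\gamma^{-1}y\gamma=t^\chi c_n$ for some $\chi\in\ZZ^n$. It is determined by
$$y^{-i}(1)+n(\chi_1+\dots+\chi_i)\in[1,n]\qquad(1\le i\le n).$$
Since $y^{-i}(1)$ lies in the cluster of $1-im$, this says that $\chi_1+\dots+\chi_i=\lceil im/n\rceil$. So $\chi=\la$. By \eqref{standard}, $\pi^mC_h$ is conjugate to $v^{\<\rho,\la\>}z^\la C_n$ by a unit of $\cH_n^1$. We conclude by \eqref{cyclic} and Lemma \ref{coxeter}.
\end{proof}

The algebra $\cH_h^0$ is semisimple. Let $\be_h^+$ and $\be_h^-$ be the central idempotents of its characters $T_i\mapsto1$ and $T_i\mapsto-v$. Consider the following series in a variable $\xi$, all with constant term $1$:
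$$\mathbf S(\xi)=\sum_{h\ge0}\theta(\be_h^+)\xi^h,\qquad\mathbf A(\xi)=\sum_{h\ge0}\theta(\be^-_h)(-\xi)^h,\qquad\mathbf R(\xi)=\sum_{h\ge0}R_h\xi^h.$$
The second half of the next proof follows the pattern of the Newton identities for quantum matrices \cite{IOP}.

\begin{prop}\label{newton}
We have $\mathbf S(\xi)*\mathbf S(u\xi)^{-1}=\mathbf R(\xi)$.
\end{prop}
\begin{proof}
By Lemma \ref{theta}(1), $\theta$ is a combination of the irreducible characters of $\cH^0_h$. The character indexed by a partition $\beta$ takes the same value on $\be^+_j\otimes\be^-_{h-j}$ and on $\be^-_{h-j}\otimes\be^+_j$. This value is the multiplicity of the Schur function $s_\beta$ in the product $\mathsf h_j\mathsf e_{h-j}$ of a complete and an elementary symmetric function. Since $\sum_j(-1)^j\mathsf h_j\mathsf e_{h-j}=0$ for $h>0$, Lemma \ref{theta}(3) shows that $\mathbf A(\xi)=\mathbf S(\xi)^{-1}$. It also shows that the coefficients of $\mathbf A$ and $\mathbf S$ commute. So it suffices to prove $\mathbf A(u\xi)=\mathbf R(\xi)*\mathbf A(\xi)$, that is,
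\begin{equation}\label{goal}
(1-u^h)\,\theta(\be_h^-)=\sum_{j=1}^h(-1)^{j-1}R_j*\theta(\be^-_{h-j}).
\end{equation}
Put $\be=\be_h^-$ and $[k]=1+Q+\dots+Q^{k-1}$. We show that both sides equal $[h]\,\theta'(\be)$.

\

\emph{The left hand side.} We claim that
\begin{equation}\label{proj}[h]\,\be\,\bp_1\be=\bp_h\be\quad\text{on }\cM.\end{equation}
Let $\chi_1\ge\dots\ge\chi_h$, and consider the span of the $E_{w\chi}=T_wE_\chi$, $w\in S_h$. Both sides vanish on it unless $\chi\in\NN^n$ and $\chi_1>\dots>\chi_h=0$. In that case $\bp_h$ is the identity there, and the image of $\be$ is spanned by $E^-=\sum_w(-1)^{\ell(w)}E_{w\chi}$, where $\ell(w)$ is the Coxeter length. As $\be E_{w\chi}=(-v)^{\ell(w)}\be E_\chi$, we get
$$E^-=\Big(\sum_{w\in S_h}v^{\ell(w)}\Big)\be E_\chi,\qquad\be\,\bp_1E^-=\Big(\sum_{w(h)=1}v^{\ell(w)}\Big)\be E_\chi.$$
The ratio of the two scalars is $(1+v+\dots+v^{h-1})/v^{h-1}=[h]$. This proves \eqref{proj}.

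The element $A=\pi^m\tilde\be$ commutes with $\pi^h$ and satisfies $A=\be A\be$. Therefore
$$(1-u^h)\,\Theta(A)(f)=\Tr(u^{\deg}\,\bp_hfA)=[h]\,\Theta'(A)(f).$$
By Lemma \ref{theta}(2), the left hand side of \eqref{goal} is $[h]\,\theta'(\be)$.

\

\emph{The right hand side.} For $1\le j\le h$, let $\be_{(j)}$ be the sign idempotent of the subalgebra generated by $T_j,\dots,T_{h-1}$. Thus $\be_{(1)}=\be$ and $\be_{(h)}=1$. For $j<h$, the decomposition into cosets gives
$$[h-j+1]\,\be_{(j)}=\big(1-T_j^{-1}+T_{j+1}^{-1}T_j^{-1}-\dots\pm T_{h-1}^{-1}\cdots T_j^{-1}\big)\,\be_{(j+1)}.$$
Multiply on the left by $\be_{(j+1)}$, on which $T_i^{-1}$ acts by $-Q$ for $i>j$. We obtain
$$[h-j+1]\,\be_{(j)}=\be_{(j+1)}-[h-j]\,\be_{(j+1)}T_j^{-1}\be_{(j+1)}.$$
Put $a_j=[h-j+1]\,\be_{(j)}C_j$, so that $a_1=[h]\be$ and $a_h=C_h$. The idempotent $\be_{(j+1)}$ lies in $\cH^1_h$ and commutes with $C_j$. Hence Lemma \ref{theta}(1), (3) and (4) give
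$$\theta'(a_j)=\theta'(C_j\otimes\be^-_{h-j})-\theta'(a_{j+1})=R_j*\theta(\be^-_{h-j})-\theta'(a_{j+1})$$
for $j<h$, and $\theta'(a_h)=R_h$. So $\theta'(a_1)$ is the right hand side of \eqref{goal}.
\end{proof}

\subsection{}
We return to an arbitrary $b$. A superscript $a$ refers to the objects of \S\ref{isoclinic} for the slope $\eta_a$.

\begin{proof}[Proof of Theorem \ref{count}]
The idempotent $\be_\alpha$ is the tensor product, over the blocks, of the idempotents $\tilde\be^+_{\alpha^a_j}$. By Lemmas \ref{totrace}, \ref{split}, \ref{product} and \ref{theta}(2), $\sN_\alpha$ is $v^{\<\rho,\nu\>}$ times the value at $f_\bmu$ of the $*$-product of the forms $\theta^a(\be^+_{\alpha^a_j})$, taken in lexicographic order.

Insert this into Lemma \ref{mobius}. The sum over types factors as a product over $a$. The $a$-th factor is the coefficient of $\xi^{h_a}$ in
$$\mathbf S^a(\xi)*\sum_{k\ge0}\big(1-\mathbf S^a(u\xi)\big)^{*k}=\mathbf S^a(\xi)*\mathbf S^a(u\xi)^{-1}.$$
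By Proposition \ref{newton},
$$\sN=v^{\<\rho,\nu\>}\,(R^1_{h_1}*\dots*R^r_{h_r})(f_\bmu).$$
The weights occurring in the $R^a_{h_a}$ concatenate to $\la$. Let $\rho'$ be the half-sum of positive roots of the centralizer of $\nu$. The total exponent of $v$ in front of the constant term is $\<\rho,\nu\>+\<\rho',\la\>=\<\rho,\la\>$. The definitions of $*$ and $f_\bmu$ now give the stated formula.
\end{proof}

\section{Orbits of irreducible components}\label{irr}

\subsection{}
Put $D=\<\rho,|\bmu|-\la\>$, and write $\le$ for the dominance order.

\begin{lem}\label{sort}
We have $m^\la_\bmu=u^{\<\rho,\bar\la-\la\>}m_\bmu^{\bar\la}$. If $\mu$ is dominant and $\la\le\mu$, then $\bar\la\le\mu$.
\end{lem}
\begin{proof}
Each $\la_i$ is $\lfloor\nu_i\rfloor$ or $\lceil\nu_i\rceil$. So $\la_j\le\la_i+1$ for $i<j$. Hence $\la$ can be sorted by steps $\chi\mapsto s_i\chi$ with $\chi_{i+1}=\chi_i+1$. Each step adds a simple root. For such a step, $m^\chi_\bmu-u\,m^{s_i\chi}_\bmu$ is the constant term of $z^\chi(1-z_i/z_{i+1})$ times an $s_i$-invariant series. This product is antisymmetric, so the difference vanishes.

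Suppose $\chi\le\mu$. If the $i$-th partial sums of $\chi$ and $\mu$ were equal, we would have $\chi_i\ge\mu_i\ge\mu_{i+1}\ge\chi_{i+1}$, which is false. So $s_i\chi\le\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graded}]
Let $Y_k\subseteq X$ be the locus where $\La_1^+=\D_0$ and $\ell(\D_0/\La_1)=k$. It is a quasi-projective variety over $\FF_q$, on which $\JJ_0=\JJ\cap K$ acts through a finite group. The variety $X$ is the disjoint union of the $gY_k$, for $g\in\JJ/\JJ_0$ and $k\ge0$. This decomposition is locally finite, because $\La^+$ takes finitely many values on a bounded set of lattices. In particular the generic values $\delta^+(Z)$ are defined.

The number of $\FF_Q$-points of $\JJ_0\backslash Y_k$ is the coefficient of $u^k$ in $\sN$. The coefficients of $P_\mu(z;v)$ are polynomials in $v$, and $P_\mu(z;0)=s_\mu$. So Theorem \ref{count} gives
$$|(\JJ_0\backslash Y_k)(\FF_Q)|=c_kQ^D+O(Q^{D-1})\qquad(s\to\infty),$$
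where $\sum_kc_ku^k=m^\la_\bmu(u)$. By the Lang-Weil estimates, $\dim Y_k\le D$, and $\JJ_0$ has exactly $c_k$ orbits on the $D$-dimensional components of $Y_k$. Taking closures identifies these orbits with the $\JJ$-orbits of $D$-dimensional components $Z$ of $X$ with $\delta^+(Z)=k$.

It remains to see that $\dim X=D$ if $X\neq\emptyset$. In that case $\sN\ne0$ for some $s$. All monomials $z^\chi$ of $\prod_kP_{\mu_k}(z;v)$ satisfy $\chi\le|\bmu|$, so Theorem \ref{count} forces $\la\le|\bmu|$. By Lemma \ref{sort}, $\bar\la\le|\bmu|$. Thus $\sum_kc_k=\dim V_\bmu(\bar\la)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bound}]
In the expansion of
$$\prod_{i<j}\omega(z_i/z_j)\prod_{\nu_i=\nu_{i+1}}(1-uvz_i/z_{i+1})^{-1},$$
the coefficient of $z^\beta$ has degree at most $\<\rho,\beta\>$ in $u$. Only the terms with $\beta\le|\bmu|-\la$ contribute to Theorem \ref{count}. So its right hand side has degree at most $D$ in $u$. Every point of $X$ is fixed by some $\s^s$, whence $\delta^\pm\le D=\dim X$.

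For $\mu\ge\bar\la$, the polynomial $K_{\mu\bar\la}$ is monic of degree $\<\rho,\mu-\bar\la\>$ by \cite[III.6]{Ma}. The module $V_{|\bmu|}$ occurs once in $V_\bmu$, and the other constituents have smaller highest weights. By Lemma \ref{sort}, the coefficient of $u^D$ in $m^\la_\bmu$ is $1$.
\end{proof}

\subsection{}\label{words}
We recall some facts about words in the alphabet $\{1,\dots,n\}$; see \cite{LS} and \cite[\S5.6]{LLT2}. A tableau is identified with its row word, read from the last row to the first. Each Knuth class contains exactly one tableau. The Lascoux-Sch\"utzenberger action of $S_n$ on words permutes weights in the natural way. It maps Knuth classes to Knuth classes of the same shape, and it commutes with cyclic shifts.

The charge is first defined for words whose weight is a partition. It is extended to all words by invariance under this action, and it is constant on Knuth classes. If $a\ne1$ is a letter and the weight of $aw$ is a partition, then
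\begin{equation}\label{cyclage}\ch(wa)=\ch(aw)+1.\end{equation}
Finally,
\begin{equation}\label{foulkes}K_{\mu\bar\la}(u)=\sum_\sT u^{\ch(\sT)},\end{equation}
where $\sT$ runs over the tableaux of shape $\mu$ and weight $\bar\la$.

\subsection{}
Next we recall the bijection of \cite{N2}. For it, one takes $b\in\tilde W$ block diagonal, with one block $\tau^{m_a}\in\GL_{n_a}(F)$ for each simple summand, in order of decreasing slopes. Let $M$ be the corresponding Levi subgroup, and $U_M$ the unipotent radical of the block upper triangular parabolic. The group $\Gamma=U_M(L)(I\cap M(L))$ is normalized by $b$ and by $\s$. Write $b=t^\beta\bar b$ with $\bar b\in S_n$.

Let $\varpi=(1,0,\dots,0)$. For a letter $a$, let $\mathsf S_a\subseteq Kt^\varpi K/K$ be the closed Mirkovi\'c-Vilonen cycle whose weight is the $a$-th unit vector. In \cite{N2}, cycles are identified with crystal elements so that convolution corresponds to the tensor product. In terms of tableaux, the convolution of the cycles labelled $\sT_1,\dots,\sT_d$ has label $\sT_d\cdots\sT_1$. The order of the factors is fixed by the fact that the convolution of $\mathsf S_1$ and $\mathsf S_2$ lies in the $K$-orbit of type $(1,1,0,\dots,0)$, and so has the column $21$ as its label. We need the following two properties.

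\smallskip
(a) (\cite[Theorem 0.7, Corollary 1.6]{N2}) Suppose $Z\in\Irr X_\bmu(b)$ has label $(\sT_1,\dots,\sT_d)$. Let $\mu$ be the shape of $\sT_d\cdots\sT_1$. Then $\La_\bullet\mapsto\La_1$ sends the generic point of $Z$ to the generic point of a component of $X_\mu(b)$ with label $\sT_d\cdots\sT_1$.

\smallskip
(b) (\cite[Theorem 0.5, Lemma 1.3]{N2}) There are elements $\epsilon_\chi$ of the Weyl group of $M$, for $\chi\in\ZZ^n$, such that $\epsilon_{\beta+\bar b\chi}=\bar b\epsilon_\chi$ and the following holds. Let $\bmu=(\varpi,\dots,\varpi)$. Let $Z$ have label $(a_1,\dots,a_d)$ and generic point in $\prod_i\Gamma t^{\chi_i}K/K$. Let $(g_i)\in\prod_i\Gamma t^{\chi_i}$ run over the representatives of points of $Z$. Then the set of tuples
$$\big(g_1^{-1}g_2K,\ \dots,\ g_{d-1}^{-1}g_dK,\ g_d^{-1}b\s(g_1)K\big)$$
has closure $\prod_i\epsilon_{\chi_i}\mathsf S_{a_i}$.

\begin{lem}\label{rotate}
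Let $\bmu=(\varpi,\dots,\varpi)$. The homeomorphism
$$\varrho:(\La_1,\dots,\La_d)\longmapsto(\La_2,\dots,\La_d,\Phi\La_1)$$
of $X_\bmu(b)$ sends a component with label $(a_1,\dots,a_d)$ to one with label $(a_2,\dots,a_d,a_1)$.
\end{lem}
\begin{proof}
In the notation of (b), the representatives for $\varrho(Z)$ are the tuples $(g_2,\dots,g_d,g')$, where $g'=b\s(g_1)\bar b^{-1}\in\Gamma t^{\beta+\bar b\chi_1}$. The associated tuples of cosets are
$$\big(g_2^{-1}g_3K,\ \dots,\ g_d^{-1}b\s(g_1)K,\ \bar b\,\s(g_1^{-1}g_2)K\big).$$
Since $\epsilon_{\chi_1}\mathsf S_{a_1}$ is $\s$-stable, their closure is $\prod_{i\ge2}\epsilon_{\chi_i}\mathsf S_{a_i}\times\epsilon_{\beta+\bar b\chi_1}\mathsf S_{a_1}$. Now apply (b) to $\varrho(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charge}]
By (a), it suffices to treat $X_\mu(b)$ for a single partition $\mu$. We may assume that its size $e$ is positive. Consider the $e$-tuple $(\varpi,\dots,\varpi)$. To a component with label $(a_1,\dots,a_e)$ we attach the word $a_e\cdots a_1$, of weight $\la_G(b)$. We move it to weight $\bar\la$ by a fixed element of $S_n$. In this way $\delta^-$ becomes a function $\varphi$ on the words of weight $\bar\la$.

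By (a), $\varphi$ is constant on Knuth classes. Its values on the tableaux of any shape $\mu'$ are the numbers $\delta^-(Z)$, $Z\in\JJ\backslash\Irr X_{\mu'}(b)$, matched according to the labels. Put
$$\psi(\sT)=\varphi(\sT)-\ch(\sT)-\<\rho,\bar\la-\la\>.$$
We must show that $\psi=0$. Differentiating Theorem \ref{graded} and \eqref{foulkes} at $u=1$, we get
\begin{equation}\label{sum}\sum_{\sT\text{ of shape }\mu'}\psi(\sT)=0\qquad\text{for every }\mu'.\end{equation}
In particular $\psi$ vanishes on the unique tableau with one row.

For a point $\La_\bullet$ of $X_{(\varpi,\dots,\varpi)}(b)$, the lattice $\La_2$ has colength one in $\La_1$. So $\La_2^-\subseteq\La_1^-$, and therefore $\delta^-(\La_1)\le\delta^-(\La_2)+1$. The action of $S_n$ commutes with cyclic shifts, so Lemma \ref{rotate} yields
\begin{equation}\label{ineq}\varphi(wa)\le\varphi(aw)+1\end{equation}
for every word $aw$ of weight $\bar\la$, where $a$ is a letter.

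Let $\sT=aw$ be a tableau with at least two rows. Then $a\ne1$. Let $\sT'$ be the tableau in the Knuth class of $wa$. By \eqref{cyclage} and \eqref{ineq},
$$\ch(\sT')=\ch(\sT)+1,\qquad\psi(\sT')\le\psi(\sT).$$
The charge is bounded, so repeating this step leads to the tableau with one row. Hence $\psi(\sT)\ge0$ for all $\sT$, and \eqref{sum} shows that $\psi=0$.
\end{proof}

\begin{thebibliography}{BHMPS}

\bibitem[BHMPS]{BHMPS} J. Blasiak, M. Haiman, J. Morse, A. Pun and G. Seelinger, \emph{A shuffle theorem for paths under any line}, Forum Math. Pi 11 (2023).

\bibitem[dJO]{dJO} A. J. de Jong and F. Oort, \emph{Purity of the stratification by Newton polygons}, J. Amer. Math. Soc. 13 (2000).

\bibitem[GL]{GL} P. Galashin and T. Lam, \emph{Monotone links in DAHA and EHA}, arXiv:2307.16794.

\bibitem[Go]{Go} U. G\"ortz, \emph{Alcove walks and nearby cycles on affine flag manifolds}, J. Algebraic Combin. 26 (2007).

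\bibitem[GHKR]{GHKR} U. G\"ortz, T. Haines, R. Kottwitz and D. Reuman, \emph{Affine Deligne-Lusztig varieties in affine flag varieties}, Compos. Math. 146 (2010).

\bibitem[HKP]{HKP} T. Haines, R. Kottwitz and A. Prasad, \emph{Iwahori-Hecke algebras}, J. Ramanujan Math. Soc. 25 (2010).

\bibitem[HV]{HV} P. Hamacher and E. Viehmann, \emph{Irreducible components of minuscule affine Deligne-Lusztig varieties}, Algebra Number Theory 12 (2018).

\bibitem[HaV]{HaV} U. Hartl and E. Viehmann, \emph{Foliations in deformation spaces of local $G$-shtukas}, Adv. Math. 229 (2012).

\bibitem[HZZ]{HZZ} X. He, R. Zhou and Y. Zhu, \emph{Stabilizers of irreducible components of affine Deligne-Lusztig varieties}, arXiv preprint (2021).

\bibitem[IOP]{IOP} A. Isaev, O. Ogievetsky and P. Pyatov, \emph{Generalized Cayley-Hamilton-Newton identities}, Czechoslovak J. Phys. 48 (1998).

\bibitem[LLT1]{LLT1} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{Crystal graphs and $q$-analogues of weight multiplicities for the root system $A_n$}, Lett. Math. Phys. 35 (1995).

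\bibitem[LLT2]{LLT2} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{The plactic monoid}, Chapter 5 of M. Lothaire, Algebraic Combinatorics on Words, Cambridge Univ. Press, 2002.

\bibitem[LS]{LS} A. Lascoux and M.-P. Sch\"utzenberger, \emph{Sur une conjecture de H. O. Foulkes}, C. R. Acad. Sci. Paris 286 (1978).

\bibitem[Lu]{Lu} G. Lusztig, \emph{Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque 101--102 (1983).

\bibitem[Ma]{Ma} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford Univ. Press, 1995.

\bibitem[MN]{MN} K. Mimachi and M. Noumi, \emph{A reproducing kernel for nonsymmetric Macdonald polynomials}, Duke Math. J. 91 (1998).

\bibitem[Ne]{Ne} A. Negu\c t, \emph{The shuffle algebra revisited}, Int. Math. Res. Not. (2014).

\bibitem[N1]{N1} S. Nie, \emph{Semi-modules and irreducible components of affine Deligne-Lusztig varieties}, arXiv preprint (2018).

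\bibitem[N2]{N2} S. Nie, \emph{Irreducible components of affine Deligne-Lusztig varieties}, Camb. J. Math. 10 (2022); arXiv:1809.03683.

\bibitem[Oo]{Oo} F. Oort, \emph{Minimal $p$-divisible groups}, Ann. of Math. 161 (2005).

\bibitem[Pa]{Pa} L. Patimo, \emph{The charge statistic in type A via the affine Grassmannian}, arXiv:2412.10562.

\bibitem[Ra]{Ra} A. Ram, \emph{Alcove walks, Hecke algebras, spherical functions, crystals and column strict tableaux}, Pure Appl. Math. Q. 2 (2006).

\bibitem[Sa]{Sa} A. Sadhukhan, \emph{Irreducible components of affine Deligne-Lusztig variety in the affine flag variety}, arXiv:2611.23634.

\bibitem[Sh]{Sh} R. Shimada, \emph{On $\JJ$-strata with parahoric stabilizers in affine Deligne-Lusztig varieties}, arXiv:2606.03062.

\bibitem[Ta]{Ta} Y. Takaya, \emph{Equidimensionality of affine Deligne-Lusztig varieties in mixed characteristic}, Adv. Math. (2025).

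\bibitem[V]{V} E. Viehmann, \emph{Moduli spaces of $p$-divisible groups}, J. Algebraic Geom. 17 (2008).

\bibitem[XZ]{XZ} L. Xiao and X. Zhu, \emph{Cycles on Shimura varieties via geometric Satake}, arXiv:1707.05700.

\bibitem[Y]{Y} C.-F. Yu, \emph{On finiteness of endomorphism rings of abelian varieties}, Math. Res. Lett. 17 (2010).

\bibitem[ZZ]{ZZ} R. Zhou and Y. Zhu, \emph{Twisted orbital integrals and irreducible components of affine Deligne-Lusztig varieties}, Camb. J. Math. 8 (2020).

\end{thebibliography}

\end{document}
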